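\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Zeros of Jacobi transforms and monotone hafnians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Jacobi polynomials, real zeros, hafnians, permanents, rook placements}
\subjclass[2020]{26C10, 33C45, 05A15, 15A15}

\begin{abstract}
For real $\alpha,\beta>-1$, the \emph{Jacobi transform} is the linear map that sends $x^k$ to the Jacobi polynomial $P_k^{(\alpha,\beta)}(x)$. We show that it preserves the property of having all zeros in $(-1,1)$ if and only if $\alpha$ and $\beta$ are non-negative integers. This proves a conjecture of Chasse \cite{Chasse} and its converse. For these parameters the transform also preserves zeros in every ellipse with foci $\pm1$. We then relate the transform to hafnians, and prove Haglund's monotone hook hafnian conjecture \cite{Haglund} for monotone matrices with two constant diagonal blocks and for all monotone matrices of order at most $8$.
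\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\alpha,\beta>-1$ be real numbers. The \emph{Jacobi polynomial} of degree $k$ is
\begin{equation}\label{eq:jacobi}
P_k^{(\alpha,\beta)}(x)=\sum_{s=0}^k\binom{k+\alpha}{k-s}\binom{k+\beta}{s}
\left(\frac{x+1}{2}\right)^{k-s}\left(\frac{x-1}{2}\right)^{s}
\end{equation}
(see \cite[Section 4.3]{Szego}). Its leading coefficient is positive and its zeros lie in $(-1,1)$. This paper concerns the zeros of linear combinations of these polynomials.

\begin{definition}
Given $f(x)=\sum_k c_kx^k\in\mathbb{C}[x]$, the \emph{Jacobi transform} of $f$ is
\begin{equation*}
T^{\alpha,\beta}f(x)=\sum_k c_kP_k^{(\alpha,\beta)}(x).
\end{equation*}
We say that $T^{\alpha,\beta}$ \emph{preserves} a set $S\subseteq\mathbb{C}$ if all zeros of $T^{\alpha,\beta}f$ lie in $S$ whenever $f\neq0$ and all zeros of $f$ lie in $S$.
\end{definition}

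For $x\in\mathbb{C}$ and $R\geq2$, let
\begin{equation*}
\ell(x)=|x+1|+|x-1|\quad\mbox{and}\quad E_R=\{x\in\mathbb{C}:\ell(x)\leq R\}.
\end{equation*}
Thus $E_R$ is a filled ellipse with foci $\pm1$, and $E_2=[-1,1]$. Our main results are the following.

\medskip
\noindent{\bf Theorem \ref{ellipse}.}
\emph{If $\alpha$ and $\beta$ are non-negative integers, then $T^{\alpha,\beta}$ preserves $E_R$ for every $R\geq2$.}

\medskip
\noindent{\bf Theorem \ref{interval}.}
\emph{For $\alpha,\beta>-1$, the transform $T^{\alpha,\beta}$ preserves $(-1,1)$ if and only if $\alpha$ and $\beta$ are non-negative integers.}

\begin{example}
Suppose $\alpha=1$, $\beta=0$, and $f=x^2-\frac14$. Then
\begin{equation*}
T^{1,0}f=\tfrac12(5x^2+2x-1)-\tfrac14=\tfrac14(10x^2+4x-3),
\end{equation*}
whose zeros $(-2\pm\sqrt{34})/10$ lie in $(-1,1)$. If instead $\alpha=\frac12$, $\beta=0$, and $f=(x-\frac9{10})^2$, then
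\begin{equation*}
T^{1/2,0}f(1)=\tfrac{15}{8}-\tfrac{27}{10}+\tfrac{81}{100}=-\tfrac{3}{200},
\end{equation*}
so the transform has a zero greater than $1$.
\end{example}

The transform $T^{0,0}$ also arises in counting matchings. The \emph{hafnian} of a symmetric matrix $B=(b_{ij})$ of even order $N$ is
\begin{equation*}
\haf B=\sum_M\prod_{\{i,j\}\in M}b_{ij},
\end{equation*}
where $M$ runs over the perfect matchings of $[N]=\{1,\ldots,N\}$. Diagonal entries play no role and will be ignored. Call a real symmetric matrix $A$ \emph{monotone} if
\begin{equation}\label{eq:monotone}
a_{ik}\geq a_{jk}\quad\mbox{whenever } i<j \mbox{ and } k\notin\{i,j\},
\end{equation}
and let $J$ be the matrix of all ones. The \emph{monotone hook hafnian conjecture} of Haglund \cite{Haglund} asserts that $\haf(zJ+A)$ has only real zeros for every monotone $A$ of even order. (The original formulation allows one row to be exempt from monotonicity. We do not consider that extension.) We do not prove this conjecture in full, but we obtain two new cases.

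\medskip
\noindent{\bf Theorem \ref{split} and Corollary \ref{eight}.}
\emph{Let $A$ be a monotone matrix of even order $N$. If $A$ is split in the sense of Definition \ref{splitdef}, or if $N\leq8$, then $\haf(zJ+A)$ has only real zeros.}
\medskip

Iserles and Saff \cite{IserlesSaff} used total positivity to study maps that replace monomials by orthogonal polynomials. Fisk \cite[Question 39]{Fisk} conjectured that the Legendre transform $T^{0,0}$ preserves $(-1,1)$. Chasse \cite[Theorem 1.2]{Chasse} proved this by their method, showing more generally that
\begin{equation}\label{eq:chasse}
x^k\longmapsto\frac{k!}{\Gamma(k+1+\alpha)}P_k^{(\alpha,\alpha)}(x)
\end{equation}
preserves $(-1,1)$ for $\alpha>-1$. Because of its normalization, (\ref{eq:chasse}) is a Jacobi transform in our sense only when $\alpha=0$. The ``if'' part of Theorem \ref{interval} is Conjecture 3.4 of \cite{Chasse}, where it was supported by computation.

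Haglund \cite{Haglund} proved his conjecture in several special cases, notably for $0$--$1$ matrices, which are the adjacency matrices of threshold graphs. Visontai \cite{Visontai} gave a multivariate refinement of that case. As far as we know, the conjecture had not been proved for all monotone matrices of any order greater than $4$. Its analogue for permanents, posed by Haglund, Ono, and Wagner \cite{HOW}, was proved by Br\"and\'en, Haglund, Visontai, and Wagner \cite{BHVW}.

The paper is organized as follows. In Section 2, we write the Jacobi transform as a single coefficient of a product and prove our main results. In Section 3, we express the hafnian of a split matrix through weighted rook placements and locate its zeros. In Section 4, we reduce Haglund's conjecture in order $N$ to a statement about matrices of order $N-3$, which we verify for $N=8$. Section 5 lists some problems that remain open.

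\section{The Jacobi Transform}

Throughout this section we write
\begin{equation*}
X=\frac{x+1}{2}\quad\mbox{and}\quad Y=\frac{x-1}{2},
\end{equation*}
and $[t^n]$ denotes the coefficient of $t^n$ in a formal series.

\begin{proposition}\label{coefficient}
If $f(x)=\prod_{i=1}^n(x-a_i)$, then for all $\alpha,\beta>-1$,
\begin{equation}\label{eq:coefficient}
T^{\alpha,\beta}f(x)=[t^n]\,(1+Xt)^\alpha(1+Yt)^\beta\prod_{i=1}^n\left(1+(x-a_i)t+XYt^2\right).
\end{equation}
\end{proposition}

\begin{proof}
Since $X+Y=x$, formula (\ref{eq:jacobi}) says that
\begin{align*}
P_k^{(\alpha,\beta)}(x)&=[t^k]\,(1+Xt)^{k+\alpha}(1+Yt)^{k+\beta}\\
&=[t^0]\,(1+Xt)^\alpha(1+Yt)^\beta\left(t^{-1}+x+XYt\right)^k.
\end{align*}
By linearity,
\begin{equation}\label{eq:constant}
T^{\alpha,\beta}f(x)=[t^0]\,(1+Xt)^\alpha(1+Yt)^\beta f\left(t^{-1}+x+XYt\right).
\end{equation}
Multiplying each of the $n$ factors of $f$ by $t$ gives (\ref{eq:coefficient}).
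\end{proof}

The next proposition is a form of the reflection property of the ellipse.

\begin{proposition}\label{normal}
For each $x\in\mathbb{C}\setminus[-1,1]$ there is a number $\rho\neq0$ with $\rho^2=XY$ such that
\begin{equation*}
\re\frac{x-a}{\rho}>0\quad\mbox{for all } a\in\mathbb{C}\mbox{ with }\ell(a)<\ell(x).
\end{equation*}
In particular, $\re(X/\rho)>0$ and $\re(Y/\rho)>0$.
\end{proposition}

\begin{proof}
Let $\xi=X/|X|$ and $\eta=Y/|Y|$. Since $x\notin[-1,1]$, we have $\xi+\eta\neq0$. Moreover $(\xi+\eta)^2=\xi\eta\,|\xi+\eta|^2$, so
\begin{equation*}
\rho=\sqrt{|XY|}\;\frac{\xi+\eta}{|\xi+\eta|}
\end{equation*}
satisfies $\rho^2=XY$. The real part of $(x-a)/\rho$ is a positive multiple of
\begin{align*}
\re\left((x-a)(\bar\xi+\bar\eta)\right)
&=|x+1|-\re\left((a+1)\bar\xi\right)+|x-1|-\re\left((a-1)\bar\eta\right)\\
&\geq\ell(x)-\ell(a).
\end{align*}
The last assertion is the case $a=\mp1$, since $\ell(\mp1)=2<\ell(x)$.
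\end{proof}

\begin{theorem}\label{ellipse}
If $\alpha$ and $\beta$ are non-negative integers, then $T^{\alpha,\beta}$ preserves $E_R$ for every $R\geq2$.
\end{theorem}

\begin{remark}
We will recognize (\ref{eq:coefficient}) as an elementary symmetric function of numbers lying in one open half-plane. The fact that such a function cannot vanish is classical; see \cite{COSW} for a general study of this ``half-plane property.''
\end{remark}

\begin{proof}
Let $f(x)=\prod_{i=1}^n(x-a_i)$ with $n\geq1$ and all $a_i\in E_R$. Fix $x\notin E_R$, and take $\rho$ from Proposition \ref{normal}. For each $i$, choose $\omega_i\neq0$ with
\begin{equation*}
\omega_i+\omega_i^{-1}=\frac{x-a_i}{\rho}.
\end{equation*}
The real parts of $\omega_i$ and $\omega_i^{-1}$ have the same sign and a positive sum, so both are positive. Substituting $t=s/\rho$ in (\ref{eq:coefficient}), we get
\begin{equation*}
T^{\alpha,\beta}f(x)=\rho^n\,[s^n]\left(1+\frac{X}{\rho}s\right)^{\alpha}\left(1+\frac{Y}{\rho}s\right)^{\beta}\prod_{i=1}^n(1+\omega_is)(1+\omega_i^{-1}s).
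\end{equation*}
As $\alpha$ and $\beta$ are non-negative integers, the right-hand side equals $\rho^ne_n(y_1,\ldots,y_M)$. Here $e_n$ is the elementary symmetric function, $M=2n+\alpha+\beta$, and every $y_j$ has positive real part.

The zeros of $\prod_{j=1}^M(w+y_j)$ lie in the open left half-plane. By the Gauss--Lucas theorem, so do the zeros of its derivative of order $M-n$. The value of this derivative at $w=0$ is $(M-n)!\,e_n(y_1,\ldots,y_M)$, which is therefore non-zero. Hence $T^{\alpha,\beta}f(x)\neq0$.
\end{proof}

\begin{theorem}\label{interval}
For $\alpha,\beta>-1$, the transform $T^{\alpha,\beta}$ preserves $(-1,1)$ if and only if $\alpha$ and $\beta$ are non-negative integers.
\end{theorem}

\begin{proof}
For $f(x)=\prod_{i=1}^n(x-a_i)$, Proposition \ref{coefficient} gives
\begin{align}
T^{\alpha,\beta}f(1)&=[t^n]\,(1+t)^\alpha\prod_{i=1}^n\left(1+(1-a_i)t\right),\label{eq:right}\\
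(-1)^nT^{\alpha,\beta}f(-1)&=[t^n]\,(1+t)^\beta\prod_{i=1}^n\left(1+(1+a_i)t\right).\label{eq:left}
\end{align}
Suppose that $\alpha$ and $\beta$ are non-negative integers and that all $a_i\in(-1,1)$. By Theorem \ref{ellipse} with $R=2$, the zeros of $T^{\alpha,\beta}f$ lie in $[-1,1]$. Both (\ref{eq:right}) and (\ref{eq:left}) are positive, so neither endpoint is a zero.

Conversely, suppose that $\alpha$ is not a non-negative integer, and let $n=\lfloor\alpha\rfloor+2$. Then $\binom{\alpha}{n}<0$. For $f=(x-a)^n$, the value (\ref{eq:right}) tends to $\binom{\alpha}{n}$ as $a\to1$, so it is negative for some $a\in(-1,1)$. Since $T^{\alpha,\beta}f$ has positive leading coefficient, it has a zero greater than $1$. If $\beta$ is not a non-negative integer, the same argument with (\ref{eq:left}) and $a\to-1$ produces a zero less than $-1$.
\end{proof}

\section{Connections with Rook Theory}

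For a symmetric matrix $A$ of order $N$, define $A^*$ by $a^*_{ij}=-a_{N+1-i,N+1-j}$. If $A$ is monotone, then so is $A^*$, and for $N=2n$ we have
\begin{equation}\label{eq:dual}
\haf(zJ+A^*)=(-1)^n\haf(-zJ+A).
\end{equation}

\begin{definition}\label{splitdef}
A monotone matrix $A$ is \emph{split} if there are real numbers $a\geq b$ such that
\begin{equation*}
A=\begin{pmatrix}aJ&C\\ C^{T}&bJ\end{pmatrix},
\end{equation*}
where $C$ is a $p\times q$ matrix with entries in $[b,a]$.
\end{definition}

The block $C$ may be any matrix with entries in $[b,a]$ whose rows and columns weakly decrease. Every monotone $0$--$1$ matrix is split: take $a=1$, $b=0$, and let $p$ be the largest index with $a_{p-1,p}=1$, or $p=1$ if there is no such index. Thus split matrices include Haglund's threshold graphs, and they depend on $pq+2$ real parameters.

Regard $C$ as a board whose square $(i,j)$ has weight $z+c_{ij}$. Let $r_k(z)$ be the sum, over all placements of $k$ non-attacking rooks on $C$, of the product of the weights of the occupied squares.

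\begin{proposition}\label{rook}
Let $A$ be split, with $a=1$, $b=-1$, and $q=p+2d$ for an integer $d\geq0$. If $f=r_p$, then
\begin{equation}\label{eq:rook}
\haf(zJ+A)=\frac{(2d)!}{2^d}\,(z-1)^d\sum_{j\geq0}\frac{f^{(2j)}(z)}{j!\,(j+d)!}\left(\frac{z^2-1}{4}\right)^{j}.
\end{equation}
In particular, if $p=q$, then $\haf(zJ+A)=T^{0,0}\per(zJ+C)$.
\end{proposition}

\begin{proof}
In a perfect matching, the edges between the two blocks form a placement of $p-2j$ rooks on $C$ for some $j$. The remaining $2j$ vertices of the first block are matched among themselves, as are the remaining $2j+2d$ vertices of the second. Hence
\begin{equation}\label{eq:blocks}
\haf(zJ+A)=\sum_j r_{p-2j}(z)\,\frac{(2j)!}{2^jj!}\,\frac{(2j+2d)!}{2^{j+d}(j+d)!}\,(z+1)^j(z-1)^{j+d}.
\end{equation}
A placement of $p-i$ rooks extends to a placement of $p$ rooks in $(2d+i)!/(2d)!$ ways. Taking the coefficient of $w^i$ in $f(z+w)$, we obtain
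\begin{equation*}
\frac{f^{(i)}(z)}{i!}=\frac{(2d+i)!}{(2d)!}\,r_{p-i}(z).
\end{equation*}
Substituting this into (\ref{eq:blocks}) gives (\ref{eq:rook}). When $d=0$, the sum in (\ref{eq:rook}) is what results from expanding $f$ about $x=z$ in (\ref{eq:constant}) with $\alpha=\beta=0$.
\end{proof}

We will use the monotone column permanent theorem \cite{BHVW}: \emph{if $M$ is a real square matrix with weakly decreasing columns, then $\per(zJ+M)$ has only real zeros.}

\begin{theorem}\label{split}
If $A$ is a split matrix of even order, then $\haf(zJ+A)$ has only real zeros.
\end{theorem}

\begin{proof}
By (\ref{eq:dual}) we may assume that $q=p+2d$ with $d\geq0$. The cases $a=b$ and $p=0$ are trivial. After an affine change of $z$, we may therefore assume that $a=1$, $b=-1$, and $p\geq1$.

Append $2d$ zero columns to $C^T$ to form a square matrix $M$. Its columns weakly decrease, and $\per(zJ+M)=(2d)!\,z^{2d}f(z)$. Thus $f$ has only real zeros. They lie in $[-1,1]$, because for real $z$ outside this interval the weights $z+c_{ij}$ are all positive or all negative.

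Fix $z\in\mathbb{C}\setminus[-1,1]$, take $\rho$ from Proposition \ref{normal} with $x=z$, and let $g(u)=f(z+2\rho u)$. The zeros of $g$ are the numbers $-(z-\zeta)/(2\rho)$ with $f(\zeta)=0$. They therefore lie in a half-plane $\re u\leq-\varepsilon$ with $\varepsilon>0$. Let $D=d/du$. Since $\rho^2=(z^2-1)/4$, the sum in (\ref{eq:rook}) equals $(\Phi(D)g)(0)$, where
\begin{equation*}
\Phi(y)=\sum_{j\geq0}\frac{(y/2)^{2j}}{j!\,(j+d)!}=\frac1{d!}\prod_{k\geq1}\left(1+\frac{y^2}{\lambda_k^2}\right)
\end{equation*}
and the $\lambda_k$ are the positive zeros of the Bessel function of order $d$ (see \cite[Chapter 15]{Watson}).

If $\re u>-\varepsilon$, then $\re(g'(u)/g(u))>0$, so $g(u)+icg'(u)\neq0$ for every real $c$. Thus each operator $1\pm iD/\lambda_k$ keeps the zeros in $\re u\leq-\varepsilon$, and it does not change the leading term. The polynomial $\Phi(D)g$ is the coefficientwise limit of the polynomials obtained from the partial products, so its zeros also lie in this half-plane. Hence $(\Phi(D)g)(0)\neq0$, and $\haf(zJ+A)\neq0$.
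\end{proof}

\begin{remark}
The last paragraph is the classical Hermite--Poulain argument. Alternatively, the sum in (\ref{eq:rook}) is the image of $f$ under (\ref{eq:chasse}) with $\alpha=d$, so one can finish with Chasse's theorem and continuity.
\end{remark}

\section{Monotone Matrices of Small Order}

Given a symmetric matrix $A$, we write $h_i(z)$, $h_{ij}(z)$, and so on, for the hafnian of $zJ+A$ after the rows and columns with the listed indices have been deleted. The empty hafnian is $1$. Each of these polynomials has positive leading coefficient.

Call $A$ \emph{strictly monotone} if the inequalities (\ref{eq:monotone}) are strict. Such matrices form an open set, and adding small positive multiples of $(-i-j)$ shows that they are dense among the monotone matrices. Real-rootedness passes to limits. In proving it, we may therefore assume that $A$ is strictly monotone and avoids the zeros of any given non-zero polynomial in its entries.

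\begin{definition}
For odd $m$, let $\mathcal{P}(m)$ be the statement that
\begin{equation*}
\sum_{i=1}^m(z+v_i)\,h_i(z)
\end{equation*}
has only real zeros, for every monotone matrix of order $m$ and all real $v_1\geq\cdots\geq v_m$.
\end{definition}

Expansion along the first row shows that $\mathcal{P}(m)$ implies Haglund's conjecture in order $m+1$. In fact it implies the conjecture in the next even order as well.

\begin{theorem}\label{reduction}
If $\mathcal{P}(m)$ holds, then $\haf(zJ+A)$ has only real zeros for every monotone matrix $A$ of order $m+3$.
\end{theorem}

The proof uses a theorem of Chudnovsky and Seymour \cite[3.6]{CS}: \emph{if $f_1,\ldots,f_k$ are real polynomials with positive leading coefficients, and every convex combination of any two of them has only real zeros, then so does every convex combination of all of them.}

\begin{proof}
We first claim that for every monotone matrix of order $m+2$,
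\begin{equation}\label{eq:compatible}
\sum_ic_ih_i(z)\mbox{ has only real zeros whenever the $c_i\geq0$ are not all zero.}
\end{equation}
Indeed, for $i\neq j$ and $0\leq\lambda\leq1$, expanding $h_i$ along row $j$ and $h_j$ along row $i$ gives
\begin{equation*}
\lambda h_i+(1-\lambda)h_j=\sum_{k\neq i,j}\left(z+\lambda a_{jk}+(1-\lambda)a_{ik}\right)h_{ijk}.
\end{equation*}
This has only real zeros by $\mathcal{P}(m)$, and (\ref{eq:compatible}) follows from \cite{CS}.

Now let $A$ have order $N=m+3=2n$, and let $F(z)=\haf(zJ+A)$. We may assume that $A$ is strictly monotone, that $F(-a_{1N})\neq0$, and that $F$ has no multiple zeros. To see that $F(-a_{1N})$ is not identically zero, take $a_{1N}=0$ and all other entries positive. To see that the discriminant of $F$ is not identically zero, take $a_{2i-1,2i}=y_i\in\mathbb{C}$ and all other entries above the diagonal zero. Then
\begin{equation*}
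F=\sum_k(2n-2k-1)!!\,e_k(y_1,\ldots,y_n)\,z^{n-k},
\end{equation*}
which can have any prescribed zeros.

After translating $z$ we have $a_{1N}=0$ and $F(0)\neq0$. For $i\in I=\{2,\ldots,N-1\}$, the numbers $v_i=a_{1i}$ and $u_i=-a_{iN}$ are positive. Define
\begin{equation*}
K(z)=\sum_{i,j\in I,\ i\neq j}v_iu_j\,h_{1ijN}(z)\quad\mbox{and}\quad L(z)=\sum_{i,j\in I,\ i\neq j}v_i\,h_{1ijN}(z).
\end{equation*}
Both have degree $n-2$ and positive leading coefficient.

For $R\geq1$, delete the first row and column of $A$, and multiply the last row and column by $R$. The resulting matrix is monotone. Applying (\ref{eq:compatible}) to it, with coefficients $v_i$ for $i\in I$ and $0$ for $i=N$, shows that
\begin{equation*}
G_R(z)=zL(z)-RK(z)
\end{equation*}
has only real zeros. Its degree is $n-1$, and $G_R(0)=-RK(0)=RF(0)\neq0$. Hence its number of positive zeros, counted with multiplicity, does not depend on $R$. As $R\to\infty$, we have $-G_R/R\to K$, so $n-2$ zeros of $G_R$ converge to those of $K$. The remaining zero tends to $+\infty$, because the sum of the zeros does. It follows that $K$ has only real zeros, none of them $0$. Moreover, if $k$ of them are positive, then $G_1$ has $k+1$ positive zeros.

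We next show that $F$ has at least $k+1$ positive zeros. Let
\begin{equation*}
G(z,w)=\sum_{j=2}^N(w+a_{1j})\,h_{1j}(z),
\end{equation*}
so that $G(z,0)=G_1(z)$ and $G(z,z)=F(z)$. By (\ref{eq:compatible}), for $w\geq0$ the zeros of $G(\cdot,w)$ are real numbers $\zeta_1(w)\geq\cdots\geq\zeta_{n-1}(w)$. They are continuous in $w$. They are also bounded, since for real $z$ with $|z|>\max|a_{ij}|$ the $h_{1j}(z)$ are all positive or all negative. For $i\leq k+1$ we have $\zeta_i(0)>0$, so there is a $w_i>0$ with $\zeta_i(w_i)=w_i$. Each $w_i$ is a zero of $F$.

Suppose that two of the $w_i$ have a common value $w$. Then $G(\cdot,w)$ has a zero of multiplicity $\mu\geq2$ at $w$. If $\partial_wG(w,w)\neq0$, then for small real $\epsilon$ the nearby zeros of $G(\cdot,w+\epsilon)$ are $w+\tau(1+o(1))$, where $\tau$ runs over the $\mu$th roots of $c\epsilon$ for a real constant $c\neq0$. For a suitable sign of $\epsilon$ some of these are not real, which is impossible. Thus $\partial_zG(w,w)=\partial_wG(w,w)=0$, so $F'(w)=0$, contrary to our assumption. Hence the $w_i$ are distinct.

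Finally, apply the same argument to $A^*$. This replaces $F(z)$ by $(-1)^nF(-z)$ and $K(z)$ by $(-1)^nK(-z)$. Since $K$ has $n-2-k$ negative zeros, $F$ has at least $n-1-k$ negative zeros. We have now found $n$ real zeros of $F$.
\end{proof}

\begin{proposition}\label{five}
The statement $\mathcal{P}(5)$ holds.
\end{proposition}

\begin{remark}
We will show that a certain Wronskian is non-negative by superimposing two matchings, in the spirit of the identities of Heilmann and Lieb \cite{HL}. Since our weights may be negative, the sign has to come from monotonicity.
\end{remark}

\begin{proof}
Let $A$ be monotone of order $5$, let $v_1\geq\cdots\geq v_5$, and put $H=\sum_ih_i$ and $H_v=\sum_iv_ih_i$. Let $z$ be real, and write $b_{ij}=z+a_{ij}$. For a four-element set $S\subset[5]$ and vectors $v,w$ indexed by $S$, define
\begin{equation*}
\Gamma_S(v,w)=\sum_{\{i,j\}\subset S}(v_i-v_j)(w_i-w_j)\,b_{kl}^2+\sum_{(i,p,q,r)}(v_i-v_p)(w_i-w_r)\,b_{pq}b_{qr}.
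\end{equation*}
In the first sum $\{k,l\}=S\setminus\{i,j\}$, and the second sum runs over the $24$ orderings of $S$. We claim that
\begin{equation}\label{eq:wronskian}
H_v'H-H_vH'=\sum_{s=1}^5\Gamma_{[5]\setminus\{s\}}\left(v,(b_{sj})_{j\neq s}\right).
\end{equation}

The left-hand side is $\sum_{i,j}(v_i-v_j)h_i'h_j$, and $h_i'$ is the sum of the six $b_{kl}$ with $i\notin\{k,l\}$. Thus each monomial on either side consists of two disjoint edges and one further edge. There are three types, and in each case the coefficient is the same on both sides. Distinct letters below denote distinct vertices.
\begin{itemize}
\item[$\bullet$] For $b_{st}b_{kl}^2$, with $j$ the unused vertex, each side gives $(v_s-v_j)+(v_t-v_j)$.
\item[$\bullet$] For $b_{pq}b_{qr}b_{rs}$, with $j$ the unused vertex, each side gives $(v_p-v_j)+(v_s-v_j)$.
\item[$\bullet$] For $b_{st}b_{pq}b_{qr}$, the left side gives $(v_p+v_s+v_t-3v_r)+(v_r+v_s+v_t-3v_p)$, and the right side gives $(2v_t-v_p-v_r)+(2v_s-v_p-v_r)$.
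\end{itemize}
This proves (\ref{eq:wronskian}).

Next we show that $\Gamma_S(v,w)\geq0$ when $v$ and $w$ weakly decrease. Relabel $S$ as $\{1,2,3,4\}$, keeping its order. The form $\Gamma_S$ is symmetric and bilinear, and it vanishes when either argument is constant. So it suffices to consider $\Gamma_{kl}=\Gamma_S(\chi_k,\chi_l)$ for $1\leq k\leq l\leq3$, where $\chi_k$ is the indicator vector of $[k]$. Expanding and regrouping, we find
\begin{align*}
\Gamma_{11}&=(b_{23}+b_{24}+b_{34})^2,\\
\Gamma_{12}&=(b_{23}+b_{24})^2+b_{23}^2+b_{24}^2\\
&\qquad+(b_{13}-b_{23})(b_{23}-b_{34})+(b_{14}-b_{24})(b_{24}-b_{34}),\\
\Gamma_{13}&=3b_{23}^2+(b_{13}-b_{23})(b_{23}-b_{34})+(b_{12}-b_{23})(b_{23}-b_{24}),\\
\Gamma_{22}&=\tfrac12(b_{13}+b_{24}+b_{14})^2+\tfrac12(b_{13}+b_{24}+b_{23})^2+\tfrac32(b_{14}^2+b_{23}^2)\\
&\qquad+(b_{13}-b_{14})(b_{14}-b_{24})+(b_{13}-b_{23})(b_{23}-b_{24}).
\end{align*}
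Every difference displayed is non-negative by (\ref{eq:monotone}). Replacing $b_{ij}$ by $-b_{5-i,5-j}$ turns $\Gamma_{11}$ and $\Gamma_{12}$ into $\Gamma_{33}$ and $\Gamma_{23}$, so these are non-negative too. The rows of $A$ weakly decrease, so (\ref{eq:wronskian}) gives
\begin{equation}\label{eq:sign}
H_v'H-H_vH'\geq0\quad\mbox{for all real } z.
\end{equation}

We may assume that $A$ is strictly monotone and that the quadratic $H$ has non-zero discriminant. (The discriminant is not identically zero, since $H=15z^2+3z$ when $a_{12}=a_{21}=1$ and all other entries vanish.) By (\ref{eq:sign}) with $v=(1,0,0,0,0)$, the function $h_1/H$ has non-negative derivative wherever it is defined. It tends to $1/5$ at both $\pm\infty$. It is not constant, since the coefficient of $z$ in $h_1$ is less than that in every other $h_i$. It must therefore have a real pole, and so $H$ has real zeros $\zeta<\zeta'$.

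By (\ref{eq:sign}), $H_v(\zeta)\geq0\geq H_v(\zeta')$. The cubic $zH+H_v$ has positive leading coefficient, so it has a zero in $(-\infty,\zeta]$ and a zero in $[\zeta',\infty)$. Its third zero is then real as well.
\end{proof}

\begin{corollary}\label{eight}
If $A$ is a monotone matrix of even order at most $8$, then $\haf(zJ+A)$ has only real zeros.
\end{corollary}

\begin{proof}
The trivial statement $\mathcal{P}(1)$ gives orders $2$ and $4$, and $\mathcal{P}(5)$ gives orders $6$ and $8$, by row expansion and Theorem \ref{reduction}.
\end{proof}

\section{Further Questions}

We close with two problems that our methods leave open.

\medskip
\noindent{\bf Larger orders.} Haglund's conjecture remains open for general monotone matrices of order $10$ and higher. By Theorem \ref{reduction}, order $10$ would follow from $\mathcal{P}(7)$. We ask whether $\mathcal{P}(m)$ and the inequality (\ref{eq:sign}) hold for every odd $m$.

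\medskip
\noindent{\bf Other normalizations.} Fisk \cite[Question 40]{Fisk} asked for which $\alpha$ and $\beta$ the map $x^k\mapsto P_k^{(\alpha,\beta)}(x)/k!$ preserves $\mathbb{R}$. The obstruction in Theorem \ref{interval} comes from the endpoints $\pm1$, so it does not apply to that question. It would also be of interest to find normalizing constants, extending (\ref{eq:chasse}), for which the Jacobi transform preserves every $E_R$ when $\alpha$ and $\beta$ are arbitrary.

\end{document}
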